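\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathbf L}
\newcommand{\wk}{\mathbin{\lozenge}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\step}[2]{\par\medskip\noindent STEP #1: {\it #2}\par\medskip}

\title[Sharp spectral conditions for Wick--It\^o calculus]
{Sharp spectral conditions for the Wick--It\^o calculus of
stationary increment Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a real Gaussian process with stationary increments and an
arbitrary spectral measure $\sigma$. Let $\sigma_n$ be the mass of
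$\{n\le|u|<n+1\}$. We prove that the Wick--It\^o integrals of smooth
functions of the process are square integrable, and satisfy It\^o's formula
almost surely, if and only if $\sum_{n\ge1}\sigma_n^3/n^4<\infty$. We also
prove that their Riemann sums converge in mean square if and only if
$\sum_{n<N}\sigma_n^2=o(N^2)$, and we give the sharp order of the error.
Nothing is assumed about the variation of the variance or of the covariance.
The results complete those of Alpay, Jorgensen and Levanony, and reach
processes to which neither Stieltjes nor Young integration applies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A stochastic integral built from the Wick product is, to begin with, only a
stochastic distribution. Two questions then arise: (i) Is the integral a
random variable, so that It\^o's formula is an almost sure identity? (ii) Do
its Riemann sums converge in mean square? The law of a Gaussian process with
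stationary increments is encoded in one measure, and one would like to read
both answers from that measure. This is the purpose of the present paper.

Throughout, $\sigma$ is an even positive Borel measure on $\R$ such that
\begin{equation}\label{eq:sigma}
\int_\R\frac{d\sigma(u)}{1+u^2}<\infty ,
\end{equation}
and $X=X_\sigma$ is the centered Gaussian process with covariance
\begin{equation}\label{eq:cov}
E[X(t)X(s)]=\int_\R\chi_t(u)\overline{\chi_s(u)}\,d\sigma(u),\qquad
\chi_t(u)=\int_0^te^{ius}ds .
\end{equation}
Every real, centered, mean-square continuous Gaussian process with stationary
increments and $X(0)=0$ is of this form. We write
\[
r(t)=E[X(t)^2]=2\int_\R\frac{1-\cos (tu)}{u^2}\,d\sigma(u)
\]
and
\[
A_n=\{u:\ n\le |u|<n+1\},\qquad \sigma_n=\sigma(A_n),\qquad n=0,1,\ldots
\]
With $W=X'$ and $\wk$ the Wick product, the formula under study is
\begin{equation}\label{eq:ito}
\begin{split}
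f(X(b))=f(X(a))&+\int_a^bf'(X(s))\wk W(s)\,ds\\
&+\frac12\int_a^bf''(X(s))\,dr(s).
\end{split}
\end{equation}

Alpay, Jorgensen and Levanony \cite[Theorems 7.1 and 8.2]{AJL} constructed
the first integral, as a limit of Riemann sums in the Kondratiev space, and
obtained \eqref{eq:ito}, for compactly supported self-similar measures with an
orthonormal basis of exponentials. They left open the case of a general
$\sigma$; see \cite[Section 10]{AJL}. Classes of absolutely continuous
measures are treated in \cite{AAL,AK}, and the processes attached to general
measures are studied in \cite{AJ}.

Formula \eqref{eq:ito} has also been proved for wide classes of Gaussian
processes whose increments need not be stationary. In
\cite{AMN,MV,NT,KR,HJT,Le}, and in the unifying theorem of Bender
\cite[Theorem 4.1]{Be}, the variance $r$ is of bounded variation. Young
integration allows one to go further; see \cite{CL} and, closest to our
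subject, Liu \cite{Liu}. Liu's hypothesis is that, for some $\rho,p\ge1$, the
covariance has finite two-dimensional $\rho$-variation, $r$ has finite
$p$-variation, and
\begin{equation}\label{eq:liu}
\frac1p+\frac1{2\rho}>1 .
\end{equation}
As for question (ii), Nualart and Taqqu \cite{NT} proved mean-square
convergence when $r$ is of bounded variation and certain sums of squared
covariances tend to zero. Sums with higher order corrections are considered in
\cite{HJT,Liu}. All these hypotheses are sufficient conditions.

Our main results are necessary and sufficient conditions. The Wick--It\^o
integral exists as a stochastic distribution for every $\sigma$ (Theorem
\ref{tm:int}). We show in Theorem \ref{tm:ito} that \eqref{eq:ito} is an
identity between square integrable random variables, for all $f$ in a class
containing the polynomials and the compactly supported $C^4$ functions, if and
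only if
\begin{equation}\label{eq:cubic}
\sum_{n=1}^\infty\frac{\sigma_n^3}{n^4}<\infty .
\end{equation}
When \eqref{eq:cubic} fails, this already breaks down for $f(x)=x^3$. Bounded
variation of $r$ and Liu's hypothesis each imply \eqref{eq:cubic}
(Proposition \ref{pn:compare}), and there are singular measures which satisfy
\eqref{eq:cubic} but neither of these two hypotheses.

We show in Theorem \ref{tm:sums} that the Riemann sums converge in mean
square, along arbitrary partitions, if and only if
\begin{equation}\label{eq:quad}
\lim_{N\to\infty}\frac{\Sigma_N}{N}=0,\qquad\text{where}\quad
\Sigma_N=\Big(\sum_{n<N}\sigma_n^2\Big)^{1/2}.
\end{equation}
For partitions of mesh at most $h$ the error is bounded by a multiple of
\begin{equation}\label{eq:eta}
\eta(h)=\sup\{\Sigma_N/N:\ N\in\N,\ N\ge1/h\},
\end{equation}
and this order is attained, for each $\sigma$, by $f(x)=x^2$. For the measures
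of \cite{AJL}, $\eta(h)$ is of order $h$.

The paper is organized as follows. Section \ref{sec:wn} is a review of white
noise space. The processes $X$ and $W$ are constructed in Section
\ref{sec:XW}. Section \ref{sec:int} deals with the integral and with condition
\eqref{eq:quad}. In Section \ref{sec:A} we study a convolution algebra
attached to \eqref{eq:cubic}, and in Section \ref{sec:ito} we use it to prove
the It\^o formula and its converse. Section \ref{sec:ex} contains two
examples, and Section \ref{sec:rem} some remarks.

The letters $C,c$ denote positive constants. They may depend on $\sigma$, on
$f$ and on the time interval, but not on partitions or on truncation
parameters. The Fourier transform of a measure is
$\widehat\nu(t)=\int e^{itu}d\nu(u)$, and similarly for functions.

\section{A short review of white noise space}\label{sec:wn}

We follow the notation of \cite{AJL}; see \cite{HOUZ} for details. Let
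$\W=\LL_2(\mathcal S',P)$ be the white noise space, with complex scalars
allowed, and let $\psi\mapsto\widetilde\psi$ be the canonical isometry of
$\LL_2(\R,dx)$ into $\W$. If $h_1,h_2,\ldots$ are the Hermite functions, the
variables $Z_k=\widetilde{h_k}$ are independent and standard normal. The
products $H_\alpha$ of Hermite polynomials in the $Z_k$ form an orthogonal
basis of $\W$, with $\|H_\alpha\|_\W^2=\alpha!$, and
$H_\alpha\wk H_\beta=H_{\alpha+\beta}$. The Kondratiev space $S_{-1}$ is the
union of the Hilbert spaces $\mathcal H_p'$ with norms
\[
\Big\|\sum_\alpha F_\alpha H_\alpha\Big\|_p^2
=\sum_\alpha|F_\alpha|^2\prod_k(2k)^{-p\alpha_k}.
\]
We have $\|\cdot\|_p\le\|\cdot\|_\W$. V\r{a}ge's inequality
\cite[Proposition 3.3.2]{HOUZ} states that
\begin{equation}\label{eq:vage}
\|F\wk G\|_p\le C_{p-l}\|F\|_p\|G\|_l,\qquad p>l+1 .
\end{equation}

We denote by $\mathcal E^m$ the space of $\varphi\in C^m(\R)$ such that
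$|\varphi^{(m)}(x)|\le Ce^{C|x|}$ for some $C$. Let $U,\zeta$ be real elements
of the first chaos, and $\kappa=E[U\zeta]$. Gaussian integration by parts,
used once and then twice, gives for $\varphi$ in $\mathcal E^1$ and in
$\mathcal E^2$ respectively
\begin{align}
\varphi(U)\zeta&=\varphi(U)\wk\zeta+\kappa\varphi'(U),\label{eq:w1}\\
\varphi(U)\zeta^2&=\varphi(U)\wk\zeta^{\lozenge2}+2\kappa\varphi'(U)\wk\zeta
+\kappa^2\varphi''(U)+E[\zeta^2]\varphi(U).\label{eq:w2}
\end{align}
Estimates of the following kind are familiar from the theory of weighted
Hermite variations; compare \cite{NT,NNT}.

\begin{La}\label{la:meyer}
Let $m\in\{1,2\}$ and $\varphi\in\mathcal E^m$. Let $U_k,\zeta_k$ be finitely
many real elements of the first chaos, with $\|U_k\|_\W\le R$, and let $c_k$
be scalars. Then
\[
\Big\|\sum_kc_k\,\varphi(U_k)\wk\zeta_k^{\lozenge m}\Big\|_\W^2
\le C_{\varphi,R}\sum_{k,l}|c_k|\,|c_l|\,|E[\zeta_k\zeta_l]|^m .
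\]
\end{La}

\begin{proof}
Write $\zeta_k=\widetilde{\psi_k}$. The sum is the $m$-fold divergence
$\delta^m(F)$ of $F=\sum_kc_k\varphi(U_k)\psi_k^{\otimes m}$. By Meyer's
inequality \cite[Theorem 2.5.5]{NP},
$E|\delta^m(F)|^2\le C\sum_{i=0}^mE\|D^iF\|^2$, where $D$ is the Malliavin
derivative. It remains to note that
\[
E\|D^iF\|^2=\sum_{k,l}c_k\overline{c_l}\,
E\big[\varphi^{(i)}(U_k)\overline{\varphi^{(i)}(U_l)}\big]\,
E[U_kU_l]^i\,E[\zeta_k\zeta_l]^m .\qedhere
\]
\end{proof}

\section{The operator $Q_\sigma$ and the processes $X_\sigma$ and $W_\sigma$}
\label{sec:XW}

There are many operators which realize \eqref{eq:cov} in $\W$; see
\cite{AJL,AJ}. We choose one which respects the sets $A_n$. Let $\mathcal K_n$
be the real Hilbert space of those $\phi\in\LL_2(d\sigma)$ which vanish
outside $A_n$ and satisfy $\phi(-u)=\overline{\phi(u)}$. Take an orthonormal
basis of $\mathcal K_n$, and call its $j$-th vector $e_k$, where
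$k=2^n(2j+1)$ and $j=0,1,\ldots$ For the indices $k$ which are not used, put
$e_k=0$. For real integrable $\psi$ with $\widehat\psi\in\LL_2(d\sigma)$ set
\[
Q_\sigma\psi=\sum_k\langle\widehat\psi,e_k\rangle_{\LL_2(d\sigma)}h_k .
\]
With the usual convention for $1_{[0,t]}$ when $t<0$, the process
\begin{equation}\label{eq:X}
X(t)=\widetilde{Q_\sigma1_{[0,t]}}=\sum_kx_k(t)Z_k,\qquad
x_k(t)=\langle\chi_t,e_k\rangle_{\LL_2(d\sigma)},
\end{equation}
is real, and has covariance \eqref{eq:cov} by Parseval's equality. We put
\begin{equation}\label{eq:W}
W(t)=\sum_kw_k(t)Z_k,\qquad
w_k(t)=x_k'(t)=\int_\R e^{iut}\overline{e_k(u)}\,d\sigma(u).
\end{equation}
For $N\in\N$, let $X_N$ and $W_N$ be the parts of these series which come from
$\mathcal K_0,\ldots,\mathcal K_{N-1}$. The spectral measure of $X_N$ is the
restriction of $\sigma$ to $(-N,N)$, and its variance $r_N$ is a $C^\infty$
function. We also write $X_\infty=X$ and $r_\infty=r$.

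\begin{Pn}\label{pn:W}
The function $X$ is continuously differentiable from $\R$ into
$\mathcal H_4'$, with derivative $W$. Moreover $W_N\to W$ in $\mathcal H_4'$,
uniformly on $\R$.
\end{Pn}

\begin{proof}
If $k=2^n(2j+1)$, the Cauchy--Schwarz inequality and \eqref{eq:sigma} give
$|w_k(t)|^2\le\sigma_n\le C(n+1)^2\le Ck^2$. The $Z_k$ are orthogonal in
$\mathcal H_4'$ and $\|Z_k\|_4^2=(2k)^{-4}$. Hence \eqref{eq:W} is a uniformly
convergent series of continuous $\mathcal H_4'$-valued functions, and may be
integrated term by term. Only indices $k\ge2^N$ occur in $W-W_N$.
\end{proof}

We shall often use the finite measures
\[
d\mu(u)=1_{\{|u|\ge1\}}\frac{d\sigma(u)}{u^2},\qquad
\mu_N=1_{(-N,N)}\,\mu ,
\]
and the sets $B_j=\{2^j\le|u|<2^{j+1}\}$. Denoting the total variation norm of
a measure by $\|\cdot\|$, we have
\begin{equation}\label{eq:rN}
r_N=r_1+2\|\mu_N\|-2\widehat{\mu_N},\qquad N\in\N\cup\{\infty\}.
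\end{equation}

\section{The Wick--It\^o integral}\label{sec:int}

Fix $a<b$. For a partition $\Delta:a=t_0<\cdots<t_n=b$ we write
\[
\ell_k=t_{k+1}-t_k,\qquad |\Delta|=\max_k\ell_k,\qquad
\zeta_k=X(t_{k+1})-X(t_k).
\]
Once Proposition \ref{pn:W} is available, the argument of \cite{AAL,AJL}
applies to every $\sigma$.

\begin{Tm}\label{tm:int}
Let $Y:[a,b]\to S_{-1}$ be strongly continuous. For some $p$, the function
$Y\wk W$ is continuous with values in $\mathcal H_p'$, and in that space
\[
\int_a^bY(t)\wk W(t)\,dt=\lim_{|\Delta|\to0}\sum_kY(t_k)\wk\zeta_k .
\]
If $Y$ is continuous with values in $\W$, one can take $p=6$.
\end{Tm}

\begin{proof}
A strongly continuous $S_{-1}$-valued function on a compact interval is
continuous into one of the spaces $\mathcal H_p'$
\cite[proof of Theorem 5.1]{AAL}. We may assume $p\ge6$. By \eqref{eq:vage},
$Y\wk W$ is continuous. The difference between the integral and the sum is
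$\sum_k\int_{t_k}^{t_{k+1}}(Y(t)-Y(t_k))\wk W(t)\,dt$, and its norm is at most
$C\sup_{|t-s|\le|\Delta|}\|Y(t)-Y(s)\|_p$.
\end{proof}

For $f\in\mathcal E^2$ we may therefore set
\[
I(f)=\int_a^bf'(X(s))\wk W(s)\,ds\in\mathcal H_6',\qquad
R_\Delta(f)=\sum_kf'(X(t_k))\wk\zeta_k\in\W .
\]

\begin{Pn}\label{pn:weak}
Let $f\in\mathcal E^2$. The integrals
$T_N(f)=\int_a^bf''(X_N(s))r_N'(s)\,ds$ have a limit $T(f)$ in
$\mathcal H_6'$, and
\begin{equation}\label{eq:weak}
f(X(b))=f(X(a))+I(f)+\tfrac12T(f).
\end{equation}
\end{Pn}

\begin{proof}
The process $X_N$ is continuously differentiable in $\W$, and, being Gaussian,
in every $\LL_q(P)$ with $q<\infty$. So $f(X_N)$ is continuously
differentiable in $\W$. By \eqref{eq:w1} its derivative is
\[
f'(X_N)W_N=f'(X_N)\wk W_N+\tfrac12r_N'f''(X_N).
\]
Integrate over $[a,b]$ and let $N\to\infty$. For each $s$, $f(X_N(s))$ and
$f'(X_N(s))$ tend to $f(X(s))$ and $f'(X(s))$ in $\W$, with norms bounded
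uniformly in $s$ and $N$. We conclude by Proposition \ref{pn:W},
\eqref{eq:vage} and dominated convergence.
\end{proof}

When $\sigma$ has compact support, $X_N=X$ for large $N$, and \eqref{eq:weak}
is the formula of \cite{AJL}. We now turn to the main result of this section.

\begin{Tm}\label{tm:sums}
The following are equivalent:
\begin{enumerate}
\item[(i)] Condition \eqref{eq:quad} holds.
\item[(ii)] For every $f\in\mathcal E^4$, $R_\Delta(f)\to I(f)$ in $\W$ as
$|\Delta|\to0$.
\item[(iii)] For $f(x)=x^2$, the sums $R_\Delta(f)$ over the partitions of
$[a,b]$ into $n$ equal parts converge in probability as $n\to\infty$.
\end{enumerate}
In this case, for $f\in\mathcal E^4$ and $0<h\le1$,
\begin{equation}\label{eq:rate}
\sup_{|\Delta|\le h}\|R_\Delta(f)-I(f)\|_\W\le C\eta(h),
\end{equation}
and for $f(x)=x^2$ the supremum is at least $c\,\eta(h)$. Furthermore
\eqref{eq:ito} holds almost surely, its last integral being the limit in $\W$
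of left-point Riemann--Stieltjes sums.
\end{Tm}

\begin{proof}
Put $\Gamma_{kl}=E[\zeta_k\zeta_l]$ and $q(\Delta)=\sum_{k,l}\Gamma_{kl}^2$.
The role of this quantity for quadratic variations is well known; see
\cite{NT,Vi}. We denote by $\var_p(F)$ the $p$-variation of $F$ on $[a,b]$,
that is, the supremum over partitions of the $\ell_p$ norm of its increments.

In Steps 1--5 we assume (i), so that $\eta$ is nondecreasing and bounded on
$(0,1]$, and we consider partitions with $|\Delta|\le h\le1$.

\step{1}{Let $j\ge0$, and let $\nu$ be a complex measure such that
$\widehat\nu$ is real and $|\nu|\le2\cdot1_{B_j}\mu$. Then}
\begin{equation}\label{eq:var}
\var_2(\widehat\nu)\le C2^{-j/2}\eta(2^{-j}),\qquad
\var_{6/5}(\widehat\nu)\le C2^{-j/6}\eta(2^{-j}).
\end{equation}

Every finite complex measure $\lambda$ satisfies
\begin{equation}\label{eq:L2}
\|\widehat\lambda\|^2_{\LL_2(a,b)}\le C\sum_n|\lambda|(A_n)^2 .
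\end{equation}
Indeed,
$\int|\widehat\lambda|^2e^{-t^2}dt\le
\sqrt\pi\iint e^{-(u-v)^2/4}d|\lambda|(u)\,d|\lambda|(v)$, and
$|u-v|\ge|n-m|-1$ on $A_n\times A_m$.

Since $\Sigma_{2^{j+1}}\le2^{j+1}\eta(2^{-j})$, we get
\[
\|\widehat\nu\|_{\LL_2(a,b)}\le C2^{-j}\eta(2^{-j}),\qquad
\|\widehat\nu\,'\|_{\LL_2(a,b)}\le C\eta(2^{-j}).
\]
In particular $\var_1(\widehat\nu)\le C\eta(2^{-j})$. From
$(x-y)^2\le2\big|\,x|x|-y|y|\,\big|$ we obtain
$\var_2(\widehat\nu)^2\le4\int_a^b|\widehat\nu|\,|\widehat\nu\,'|$, which
gives the first bound. The second follows from
$\var_{6/5}\le\var_1^{2/3}\var_2^{1/3}$.

\step{2}{We have $q(\Delta)\le C\eta(h)^2$, and $r(t)\le Ct^{1/2}$ for
$0\le t\le b-a$.}

Fix $k$, and let $M=2^J$ satisfy $1/\ell_k\le M<2/\ell_k$. Put
$\phi=\overline{\chi_{t_{k+1}}-\chi_{t_k}}$, so that
$|\phi(u)|\le\min(\ell_k,2/|u|)$. The numbers $\Gamma_{kl}$ are the increments
along $\Delta$ of
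\[
\int_\R\chi_t\phi\,d\sigma=F(t)+\sum_{j\ge J}F_j(t),
\]
where $F$ and $F_j$ are the integrals over $(-M,M)$ and over $B_j$. By
\eqref{eq:L2}, $\|F'\|_{\LL_2(a,b)}\le C\ell_k\Sigma_M\le C\eta(h)$. So the
squared increments of $F$ over those intervals of $\Delta$ whose length is at
most $\ell_k$ add up to at most $C\ell_k\eta(h)^2$.

Up to an additive constant, $F_j$ is the Fourier transform of
$(iu)^{-1}\phi1_{B_j}d\sigma$, to which Step 1 applies. Thus
$\sum_{j\ge J}\var_2(F_j)\le C\ell_k^{1/2}\eta(h)$, and
\[
\sum_{l:\ \ell_l\le\ell_k}\Gamma_{kl}^2\le C\ell_k\,\eta(h)^2 .
\]
Summing over $k$ and using the symmetry of $\Gamma$ proves the first claim.
The term $l=k$ is $r(\ell_k)^2$, and the second claim follows.

\medskip
From now on $N=2^J$ satisfies $1/h\le N<2/h$, and
\[
r=r_N+\sum_{j\ge J}r^{[j]},\qquad r^{[j]}=r_{2^{j+1}}-r_{2^j}.
\]
By \eqref{eq:rN}, the bounds \eqref{eq:var} hold for $r^{[j]}$. Let
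$f\in\mathcal E^4$ and $g=f''$. For $0\le\theta\le1$ put
$U_k(\theta)=X(t_k)+\theta\zeta_k$ and
\[
\kappa_k(\theta)=E[U_k(\theta)\zeta_k]
=\tfrac12\big(r(t_{k+1})-r(t_k)\big)+(\theta-\tfrac12)\Gamma_{kk}.
\]

\step{3}{Uniformly in $\theta$, we have
$\sum_k\kappa_k(\theta)^2\le C\eta(h)$ and, for all scalars $c_k$,}
\begin{equation}\label{eq:incr}
\Big\|\sum_kc_k\big(g(U_k(\theta))-g(U_k(0))\big)\Big\|_\W
\le C\eta(h)^{1/2}\|(c_k)\|_{\ell_2}.
\end{equation}

By \eqref{eq:rN}, \eqref{eq:L2}, the bound $|r_1'(t)|\le2|t|\sigma_0$ and
\eqref{eq:sigma},
\begin{equation}\label{eq:low}
h\|r_N'\|^2_{\LL_2(a,b)}\le Ch\sum_{n<N}\frac{\sigma_n^2}{(n+1)^2}
\le Ch\Sigma_N\le C\eta(h).
\end{equation}
Together with \eqref{eq:var}, this shows that the increments of $r$ along
$\Delta$ have $\ell_2$ norm at most $C\eta(h)^{1/2}$. As
$\sum_k\Gamma_{kk}^2\le q(\Delta)$, the first claim follows. Next, by
\eqref{eq:w1},
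\[
\frac{d}{d\theta}g(U_k(\theta))=g'(U_k(\theta))\wk\zeta_k
+\kappa_k(\theta)g''(U_k(\theta)).
\]
Lemma \ref{la:meyer}, the Cauchy--Schwarz inequality and Step 2 give
\begin{equation}\label{eq:first}
\Big\|\sum_kc_k\,g'(U_k(\theta))\wk\zeta_k\Big\|_\W
\le Cq(\Delta)^{1/4}\|(c_k)\|_{\ell_2}
\le C\eta(h)^{1/2}\|(c_k)\|_{\ell_2}.
\end{equation}
The terms with $g''$ contribute at most $C\sum_k|c_k\kappa_k(\theta)|$.
Integration in $\theta$ yields \eqref{eq:incr}.

\step{4}{Put $G(t)=g(X(t))$ and
$S_\Delta[F]=\sum_kG(t_k)(F(t_{k+1})-F(t_k))$. Then}
\[
\big\|f(X(b))-f(X(a))-R_\Delta(f)-\tfrac12S_\Delta[r]\big\|_\W\le C\eta(h).
\]

By Taylor's formula,
\[
f(X(t_{k+1}))-f(X(t_k))=f'(X(t_k))\zeta_k
+\int_0^1(1-\theta)g(U_k(\theta))\zeta_k^2\,d\theta .
\]
We apply \eqref{eq:w1} to the first term and \eqref{eq:w2} to the second. The
expression to be estimated becomes the integral, against $(1-\theta)d\theta$,
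of
\[
\begin{split}
&\sum_kg(U_k(\theta))\wk\zeta_k^{\lozenge2}
+2\sum_k\kappa_k(\theta)g'(U_k(\theta))\wk\zeta_k\\
&\qquad+\sum_k\kappa_k(\theta)^2g''(U_k(\theta))
+\sum_k\Gamma_{kk}\big(g(U_k(\theta))-g(U_k(0))\big).
\end{split}
\]
Each of these four sums has norm at most $C\eta(h)$. For the first use Lemma
\ref{la:meyer} and Step 2, for the second \eqref{eq:first} and Step 3, for the
third Step 3, and for the fourth \eqref{eq:incr} and Step 2.

\step{5}{There is $S\in\W$, independent of $\Delta$ and $h$, such that
$\|S_\Delta[r]-S\|_\W\le C\eta(h)$.}

By Step 2, $\|G(t)-G(s)\|_\W\le Cr(t-s)^{1/2}\le C|t-s|^{1/4}$, and so
$\var_4(G)<\infty$. Since $\frac14+\frac56>1$, Young's inequality \cite{Yo},
applied to the scalar products of $G$ with unit vectors, gives for every
partition
\[
\|S_\Delta[F]\|_\W\le C\big(\|G(a)\|_\W+\var_4(G)\big)\var_{6/5}(F).
\]
Hence $S_\Delta[r^{[j]}]$, and also its limit $\int_a^bG\,dr^{[j]}$, have norm
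at most $C2^{-j/6}\eta(2^{-j})$. We can thus define
\[
S=\int_a^bG\,dr_1+\sum_{j\ge0}\int_a^bG\,dr^{[j]},
\]
and the terms with $j\ge J$ contribute at most $C\eta(h)$ to
$S-S_\Delta[r]$. What remains is
\[
\int_a^bG\,dr_N-S_\Delta[r_N]
=\int_0^1\sum_kc_k(\theta)\big(G(t_k+\theta\ell_k)-G(t_k)\big)\,d\theta ,
\]
where $c_k(\theta)=\ell_kr_N'(t_k+\theta\ell_k)$. For fixed $\theta$, refine
$\Delta$ by the points $t_k+\theta\ell_k$. Inequality \eqref{eq:incr} for the
refined partition, with full increments and with every second coefficient
equal to zero, bounds the norm of the integrand by
$C\eta(h)^{1/2}\|(c_k(\theta))\|_{\ell_2}$. Finally, by \eqref{eq:low},
\[
\int_0^1\|(c_k(\theta))\|_{\ell_2}^2\,d\theta
\le h\|r_N'\|^2_{\LL_2(a,b)}\le C\eta(h).
\]
This proves Step 5.

\medskip
By Steps 4 and 5, $R_\Delta(f)$ lies within $C\eta(h)$ of
$f(X(b))-f(X(a))-S/2$. Since $\eta(h)\to0$, Theorem \ref{tm:int} identifies
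this element with $I(f)$. We have proved (ii), \eqref{eq:rate} and
\eqref{eq:ito}. Clearly (ii) implies (iii).

\step{6}{The lower bound holds, and {\rm(iii)} implies {\rm(i)}.}

Let $f(x)=x^2$. By \eqref{eq:weak},
$I(f)=X(b)^{\lozenge2}-X(a)^{\lozenge2}$. Therefore
\[
I(f)-R_\Delta(f)=\sum_k\zeta_k^{\lozenge2},\qquad
\|I(f)-R_\Delta(f)\|_\W^2=2q(\Delta).
\]
Given any $N\in\N$, let $\Delta$ consist of $n=\lceil(b-a)N\rceil$ intervals
of equal length $\ell$, so that $c/N\le\ell\le1/N$. From
$\Gamma_{kl}=\int|\chi_\ell(u)|^2e^{i(k-l)\ell u}d\sigma(u)$ we get
\[
q(\Delta)=\iint|\chi_\ell(u)|^2|\chi_\ell(v)|^2
\Big|\sum_{k=0}^{n-1}e^{ik\ell(u-v)}\Big|^2d\sigma(u)\,d\sigma(v).
\]
If $|u|,|v|<N$ and $|u-v|\le1/(b-a)$, the integrand is at least
$\ell^4n^2/64\ge c/N^2$, because $\cos1>1/2$. The set of such pairs has
measure at least $c\Sigma_N^2$. To see this, cut each of $A_0,\ldots,A_{N-1}$
into $2\lceil b-a\rceil$ intervals of length at most $1/(b-a)$, and use the
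Cauchy--Schwarz inequality. Thus $q(\Delta)\ge c\Sigma_N^2/N^2$, which gives
the lower bound.

In a fixed chaos, convergence in probability implies convergence in $\W$
\cite[Theorem 6.12]{Ja}. So, under (iii), the sums converge in $\W$, and their
limit is $I(f)$ by Theorem \ref{tm:int}. Then $q(\Delta)\to0$ along the
uniform partitions, and (i) follows.
\end{proof}

\section{The algebra $\A$}\label{sec:A}

For a finite complex measure $\nu$ on $\R$, consider the Wiener amalgam norm
\[
\mathcal N(\nu)=\Big(\int_\R|\nu|([x,x+1))^3\,dx\Big)^{1/3}.
\]
It is invariant under translation and reflection, and is equivalent to the
$\ell_3$ norm of the sequence $|\nu|([n,n+1))$, $n\in\Z$. Minkowski's
inequality gives
\begin{equation}\label{eq:mink}
\mathcal N(\nu*\lambda)\le\mathcal N(\nu)\|\lambda\|,\qquad
\mathcal N(\lambda)\le\|\lambda\| .
\end{equation}

\begin{Dn}
Put $[\nu]=\mathcal N(|u|^{2/3}\nu)$ and $\|\nu\|_\A=\|\nu\|+[\nu]$. We denote
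by $\A$ the space of measures with $\|\nu\|_\A<\infty$, and by $\A_0$ the
subspace of those for which $\int|u|\,d|\nu|<\infty$.
\end{Dn}

Condition \eqref{eq:cubic} says exactly that $\mu\in\A$. As with Beurling
algebras, a subadditive weight produces an algebra: from
$|u+v|^{2/3}\le|u|^{2/3}+|v|^{2/3}$ and \eqref{eq:mink} we obtain
\begin{equation}\label{eq:leibniz}
[\nu*\lambda]\le[\nu]\,\|\lambda\|+\|\nu\|\,[\lambda],\qquad
\|\nu*\lambda\|_\A\le\|\nu\|_\A\|\lambda\|_\A .
\end{equation}

\begin{La}\label{la:exp}
Assume \eqref{eq:cubic}, and let $N\in\N\cup\{\infty\}$ and $\xi\in\R$. Then
$e^{-\xi^2r_N/2}$ is the Fourier transform of a probability measure $\Pi_\xi$
with $\|\Pi_\xi\|_\A\le C(1+\xi^2)$. On any given compact interval, $r_N$
coincides with the Fourier transform of a measure whose norm in $\A$ is at
most $C$. The constants do not depend on $N$ or $\xi$.
\end{La}

\begin{proof}
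The function $e^{-\xi^2r_1/2}$ is smooth, and it is positive definite because
$e^{-\xi^2r_1(t-s)/2}=E[e^{i\xi X_1(t)}e^{-i\xi X_1(s)}]$. It is therefore the
Fourier transform of a probability measure $\Pi'$, whose second moment is
$\xi^2\sigma_0$. By \eqref{eq:mink}, $[\Pi']\le(\xi^2\sigma_0)^{1/3}$.

By \eqref{eq:rN}, $\Pi_\xi=\Pi'*\Pi''$, where $\Pi''$ is the compound Poisson
law
\[
\Pi''=e^{-\xi^2\|\mu_N\|}\sum_{k\ge0}\frac{\xi^{2k}}{k!}\,\mu_N^{*k}.
\]
We have $[\delta_0]=0$ and, by \eqref{eq:leibniz},
$[\mu_N^{*k}]\le k[\mu]\|\mu_N\|^{k-1}$. Hence $[\Pi'']\le\xi^2[\mu]$, which
proves the first assertion. For the second, use \eqref{eq:rN}, with $r_1$
multiplied by a smooth cutoff function.
\end{proof}

The next estimate explains the exponent $3$ in \eqref{eq:cubic}.

\begin{La}\label{la:key}
Let $\nu\in\A_0$ and $\Phi(u)=\int_a^be^{ius}\,\widehat\nu\,'(s)\,ds$. For
every positive $\lambda\in\A$,
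\[
\int_\R|\Phi|^2d\lambda\le C\|\lambda\|_\A\|\nu\|_\A^2 ,
\]
where $C$ depends only on $a$ and $b$.
\end{La}

\begin{proof}
Put $\chi=\chi_b-\chi_a$. Then $|\chi(x)|\le\min(b-a,2/|x|)$ and
\[
\Phi(u)=\int_\R iv\,\chi(u+v)\,d\nu(v).
\]
For $|u|<1$ this gives $|\Phi(u)|\le(2+b-a)\|\nu\|$.

For $j\ge0$, let $\lambda_j$ be the restriction of $\lambda$ to $B_j$, and
$\nu_j$ the restriction of $\nu$ to $B_{j-1}\cup B_j\cup B_{j+1}$. If
$u\in B_j$ and $v$ lies outside this union, then $|v|\le2|u+v|$. Thus
\begin{equation}\label{eq:far}
|\Phi(u)|\le4\|\nu\|+|(\chi*\omega_j)(u)|,\qquad u\in B_j,
\end{equation}
where $\omega_j$ is the reflection of the measure $v\,d\nu_j(v)$.

Choose an even Schwartz function $\varphi$ with $\widehat\varphi=1$ on
$[a,b]$, so that $\varphi*\chi=\chi$. Since $|\varphi|$ is dominated by a
summable combination of indicators of unit intervals,
$\|\,|\varphi|*|\omega|\,\|_{\LL_3}\le C\mathcal N(\omega)$ for every finite
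measure $\omega$. We write
\[
\chi*\omega_j=\varphi*g_j,\qquad g_j=\chi*(\varphi*\omega_j).
\]
By the theorem of M.~Riesz, the indicator of an interval is a Fourier
multiplier of $\LL_3(\R)$. Hence $\|g_j\|_{\LL_3}\le C\mathcal N(\omega_j)$.
Using $|\varphi*g_j|^2\le C|\varphi|*|g_j|^2$ and H\"older's inequality, we
get
\[
\int|\chi*\omega_j|^2d\lambda_j\le C\int|g_j|^2\,(|\varphi|*\lambda_j)\,dx
\le C\mathcal N(\omega_j)^2\mathcal N(\lambda_j).
\]
Now $\mathcal N(\omega_j)\le C2^{j/3}[\nu_j]$ and
$\mathcal N(\lambda_j)\le2^{-2j/3}[\lambda_j]$, so that the right side is at
most $C[\nu_j]^2[\lambda_j]$. Finally
$\sum_j[\lambda_j]^3\le[\lambda]^3$ and $\sum_j[\nu_j]^3\le27[\nu]^3$. By
H\"older's inequality the sum over $j$ is at most $C[\nu]^2[\lambda]$, and we
conclude by \eqref{eq:far}.
\end{proof}

\section{An It\^o formula}\label{sec:ito}

\begin{Dn}
We denote by $\mathcal F$ the class of $f\in C^2(\R)$ such that, for some
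integer $m\ge0$, the function $(x+i)^{-m}f''(x)$ belongs to the Sobolev space
$H^{m+2}(\R)$.
\end{Dn}

This class is contained in $\mathcal E^2$. It contains the compactly supported
$C^4$ functions (take $m=0$), the $C^5$ functions whose derivatives of orders
$2$ to $5$ are bounded (take $m=1$), and all polynomials.

Since $r$ need not be of bounded variation, we understand the last term of
\eqref{eq:ito} as a forward integral in the sense of Russo and Vallois
\cite{RV}:
\begin{equation}\label{eq:forward}
\int_a^bf''(X(s))\,dr(s)=\lim_{\epsilon\downarrow0}
\int_a^bf''(X(s))\,\frac{r(s+\epsilon)-r(s)}{\epsilon}\,ds .
\end{equation}
This is the Stieltjes integral when $r$ is locally of bounded variation. The
following is the main result of the paper.

\begin{Tm}\label{tm:ito}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_{n\ge1}\sigma_n^3/n^4<\infty$.
\item[(ii)] For all $f\in\mathcal F$ and all $a<b$, the integral $I(f)$
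belongs to $\W$, the limit \eqref{eq:forward} exists in $\W$, and
\eqref{eq:ito} holds almost surely.
\item[(iii)] There is $\tau>0$ such that $\int_0^tX(s)^2\wk W(s)\,ds$ belongs
to $\W$ for almost every $t\in(0,\tau)$.
\item[(iv)] There is $\tau>0$ such that the forward integral
$\int_0^tX(s)\,dr(s)$ exists, as a limit in probability, for almost every
$t\in(0,\tau)$.
\end{enumerate}
\end{Tm}

\begin{proof}
The choice $f(x)=x^3$ shows that (ii) implies (iii) and (iv). In Steps 1 and 2
we assume (i) and prove (ii). In Steps 3--5 we assume (iii) or (iv) and prove
(i).

\step{1}{Let $f\in\mathcal F$. For $N\in\N\cup\{\infty\}$ and $\nu\in\A_0$ set
\[
L_N\nu=\int_a^bf''(X_N(s))\,\widehat\nu\,'(s)\,ds .
\]
Then $\|L_N\nu\|_\W\le C\|\nu\|_\A$, with $C$ independent of $N$.}

By the definition of $\mathcal F$ and the Cauchy--Schwarz inequality,
\[
f''(x)=(x+i)^m\int_\R e^{i\xi x}\psi(\xi)\,d\xi,\qquad
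\int_\R(1+|\xi|)^{m+1}|\psi(\xi)|\,d\xi<\infty .
\]
It is therefore enough to prove, for every $m\ge0$ and for
$Y(s)=X_N(s)^me^{i\xi X_N(s)}$, that
\begin{equation}\label{eq:mono}
\Big\|\int_a^bY(s)\,\widehat\nu\,'(s)\,ds\Big\|_\W^2
\le C_m(1+|\xi|)^{2m+2}\|\nu\|_\A^2 .
\end{equation}
The expectation of $e^{zX_N(t)+wX_N(s)}$ is
\[
\exp\Big(\tfrac12(z+w)\big(zr_N(t)+wr_N(s)\big)-\tfrac12zw\,r_N(t-s)\Big).
\]
Apply $\partial_z^m\partial_w^m$ at $z=i\xi$, $w=-i\xi$. We find that
$E[Y(t)\overline{Y(s)}]$ is a finite linear combination, with coefficients
depending only on $m$, of terms
\[
\xi^l\,r_N(t)^{k_1}\,r_N(s)^{k_2}\,r_N(t-s)^{k_3}\,e^{-\xi^2r_N(t-s)/2},
\qquad l\le2m .
\]
By Lemma \ref{la:exp} and \eqref{eq:leibniz}, on $[a,b]^2$ such a term equals
$\xi^l\,\widehat\alpha(t)\overline{\widehat\beta(s)}\,\widehat\gamma(t-s)$,
where $\|\alpha\|_\A,\|\beta\|_\A\le C$ and $\|\gamma\|_\A\le C(1+\xi^2)$.
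With $\Phi$ as in Lemma \ref{la:key}, its contribution to the left side of
\eqref{eq:mono} is $\xi^l$ times
\[
\iiint\Phi(u+v)\overline{\Phi(u+w)}\,
d\gamma(u)\,d\alpha(v)\,d\overline\beta(w).
\]
The modulus of this integral is at most
\[
\tfrac12\|\beta\|\int|\Phi|^2\,d(|\gamma|*|\alpha|)
+\tfrac12\|\alpha\|\int|\Phi|^2\,d(|\gamma|*|\beta|).
\]
By Lemma \ref{la:key} and \eqref{eq:leibniz}, this is at most
$C(1+\xi^2)\|\nu\|_\A^2$. Hence \eqref{eq:mono} holds.

\step{2}{Assertion {\rm(ii)} holds.}

By dominated convergence, $\mu_M\to\mu$ in $\A$. So $L_\infty$ extends by
continuity to $\mu$. For fixed finite $M$ we have
$L_N\mu_M\to L_\infty\mu_M$ in $\W$ as $N\to\infty$, and by Step 1
\[
\limsup_{N\to\infty}\|L_N\mu_N-L_\infty\mu\|_\W\le2C\|\mu-\mu_M\|_\A .
\]
Hence $L_N\mu_N\to L_\infty\mu$ in $\W$. In view of \eqref{eq:rN}, the limit
in Proposition \ref{pn:weak} is
\begin{equation}\label{eq:T}
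T(f)=\int_a^bf''(X(s))r_1'(s)\,ds-2L_\infty\mu\in\W .
\end{equation}
By \eqref{eq:weak}, $I(f)\in\W$ as well.

It remains to identify $T(f)$ with \eqref{eq:forward}. The measure
$\nu_\epsilon=\epsilon^{-1}\chi_\epsilon\,\mu$ belongs to $\A_0$, and
\[
\widehat{\nu_\epsilon}{}'(s)
=\frac{\widehat\mu(s+\epsilon)-\widehat\mu(s)}{\epsilon}.
\]
The functions $\epsilon^{-1}\chi_\epsilon$ are bounded by $1$ and tend to $1$
pointwise. So $\nu_\epsilon\to\mu$ in $\A$, and
$L_\infty\nu_\epsilon\to L_\infty\mu$. As $r_1$ is smooth, the limit
\eqref{eq:forward} exists in $\W$ and equals \eqref{eq:T}.

\medskip
We turn to the converse. We may assume $\tau\le1$. Since $\mu$ is even,
\[
\Theta_t(u):=\int_0^t\widehat\mu(s)\cos(us)\,ds
=\int_\R\frac{\sin (t(u-v))}{u-v}\,d\mu(v).
\]

\step{3}{The quantity $M(t)=\int u^2\,\Theta_t(u)^2\,d\mu(u)$ is finite for
almost every $t\in(0,\tau)$.}

Put $c_k=\int_0^tr(s)w_k(s)\,ds$. This is the coefficient of $Z_k$ in
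$\int_0^tX^2\wk W\,ds$. So $\sum_kc_k^2<\infty$ if $t$ is as in (iii).

If $t$ is as in (iv), the approximating integrals lie in the first chaos, and
therefore converge in $\W$. Integration by parts shows that their coefficients
of $Z_k$ tend to $x_k(t)r(t)-c_k$. Again $\sum_kc_k^2<\infty$.

Now $c_k=\int\Psi\,\overline{e_k}\,d\sigma$, where
$\Psi(u)=\int_0^tr(s)e^{ius}ds$. Parseval's equality in each $\mathcal K_n$
gives $\Psi\in\LL_2(d\sigma)$. The smooth part $r_1+2\|\mu\|$ of $r$
contributes $O((1+|u|)^{-1})$ to $\Psi$, and this is in $\LL_2(d\sigma)$.
Taking real parts, we obtain $\Theta_t\in\LL_2(d\sigma)$. As
$u^2d\mu\le d\sigma$, the claim follows.

\medskip
The kernel of $\Theta_t$ changes sign, whereas its integral in $t$,
\[
K(x)=\int_0^\tau\frac{\sin (tx)}{x}\,dt=\frac{1-\cos(\tau x)}{x^2},
\]
is nonnegative, and is at least some $c_0>0$ on $[-1,1]$. We do not know that
$M$ is integrable, and so we must first remove a small set of times. Below we
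identify a sequence $(p_n)_{n\in\Z}$ with the measure $\sum p_n\delta_n$. Its
norm in $\A$ is $\sum|p_n|+(\sum n^2|p_n|^3)^{1/3}$.

\step{4}{Let $D\subset(0,\tau)$ have Lebesgue measure $|D|$, and put
\[
K_D(x)=\int_D\frac{\sin (tx)}{x}\,dt,\qquad
\beta_n=c_0^{-1}\sup_{|x-n|\le1}|K_D(x)| .
\]
Then $\|\beta\|_\A\le C|D|^{1/2}$.}

Let $\omega(x)=xK_D(x)$. By Plancherel's theorem, $\omega$ and $\omega'$ have
$\LL_2(\R)$ norms at most $C|D|^{1/2}$. The numbers
$\omega_n=\sup_{|x-n|\le1}|\omega(x)|$ satisfy
$\omega_n^2\le C\int_{n-1}^{n+1}(\omega^2+\omega'^2)$, and so
$\sum\omega_n^2\le C|D|$. We have $\beta_n\le C|D|$ for $|n|\le1$, and
$\beta_n\le C\omega_n/|n|$ for $|n|\ge2$. It follows that
$\sum\beta_n\le C|D|^{1/2}$ and $\sum n^2\beta_n^3\le C|D|^{3/2}$.

\step{5}{Assertion {\rm(i)} holds.}

By Steps 3 and 4, we can choose $R$ so large that the set
$D=\{t\in(0,\tau):M(t)>R\}$ gives $\|\beta\|_\A\le1/2$. Put
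$y=\int_{(0,\tau)\setminus D}\Theta_t\,dt$. Then
\[
K*\mu=y+K_D*\mu,\qquad \int u^2y(u)^2\,d\mu(u)\le R .
\]
Let $p_n=\mu([n,n+1))$, and let $y_n$ be the infimum of $|y|$ on $[n,n+1)$. On
that interval $K*\mu\ge c_0p_n$ and $|K_D*\mu|\le c_0(\beta*p)_n$. Therefore
\begin{equation}\label{eq:renewal}
p\le z+\beta*p,\qquad\text{where}\quad z_n=\min(p_n,y_n/c_0).
\end{equation}
The sequence $z$ is summable, and
\[
\sum_nn^2z_n^3\le c_0^{-2}\sum_nn^2y_n^2\,p_n\le4c_0^{-2}R ,
\]
because $|n|\le2|u|$ when $u\in[n,n+1)$ and $|u|\ge1$. Thus $z\in\A$.

We now iterate \eqref{eq:renewal}. As $p$ is summable, $\beta^{*j}*p\to0$ in
$\ell_1$, and so $p\le\sum_{j\ge0}\beta^{*j}*z$. By \eqref{eq:leibniz},
$\|p\|_\A\le2\|z\|_\A<\infty$. Since $\sigma_n\le2(n+1)^2p_n$ for $n\ge1$,
this is (i).
\end{proof}

Note that \eqref{eq:quad} gives $\sigma_n=O(n)$, and so implies
\eqref{eq:cubic}. Where both apply, the two interpretations of
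$\int f''(X)\,dr$ agree, since each equals $T(f)$. We next compare
\eqref{eq:cubic} with the earlier hypotheses.

\begin{Pn}\label{pn:compare}
Assume that $r$ has finite $p$-variation on some interval $[0,\tau]$, where
$1\le p\le2$, and let $p'$ be the conjugate exponent. Then
\begin{equation}\label{eq:HY}
\|(\sigma_n)_{N\le n<4N}\|_{\ell_{p'}}\le CN^{2-1/p}.
\end{equation}
Condition \eqref{eq:cubic} holds if $p=1$. It also holds if
$r(h)=O(h^{1/\rho})$ as $h\downarrow0$ and \eqref{eq:liu} is satisfied.
\end{Pn}

If the covariance has finite $\rho$-variation on $[0,\tau]^2$, the diagonal
terms for a grid of step $h$ give $\lfloor\tau/h\rfloor r(h)^\rho\le C$. Also,
\eqref{eq:liu} with $\rho\ge1$ forces $p<2$. So the last assertion covers
Liu's hypothesis.

\begin{proof}
We may take $\tau\le1$. The function $\phi(s)=(\tau-|s|)_+\,\widehat\mu(s)$
has finite $p$-variation on $\R$, and hence
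$\|\phi(\cdot+h)-\phi\|_{\LL_p}\le Ch^{1/p}$. Its Fourier transform is
$2K*\mu$, which is at least $2c_0\,\mu([n,n+1))$ on $[n,n+1)$. The
Hausdorff--Young inequality, with $h=1/(2N)$, gives \eqref{eq:HY}.
Consequently
\[
\sum_{N\le n<4N}\frac{\sigma_n^3}{n^4}
\le CN^{2-2/p}\sum_{N\le n<4N}\frac{\sigma_n}{n^2}
\le CN^{2-2/p}\,r\Big(\frac1{2N}\Big).
\]
Sum over $N=4^j$. If $p=1$, use the middle expression and \eqref{eq:sigma}. In
the other case use the last one.
\end{proof}

\section{Two examples}\label{sec:ex}

\noindent{\bf Example (Measures with a fractal set of frequencies).}
Let $0\le d\le1$ and $0<H<1$. Let $\Lambda\subset\N$ be such that the number
of its points in $[4^j,4^{j+1})$ is comparable to $4^{jd}$, and let $\varrho$
be any probability measure on $[0,1)$. Consider the even measure $\sigma$
whose restriction to $[0,\infty)$ is
\[
\sum_{\lambda\in\Lambda}\lambda^{2-2H-d}\,\varrho(\cdot-\lambda).
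\]
The mass of $[4^j,4^{j+1})$ is comparable to $4^{j(2-2H)}$. So $r(t)$ is
comparable to $|t|^{2H}$ near the origin, whatever the value of $d$.

\begin{Tm}
For this measure, the assertions of Theorem \ref{tm:ito} hold if and only if
$H>(1-d)/3$. Those of Theorem \ref{tm:sums} hold if and only if $H>(2-d)/4$.
\end{Tm}

\begin{proof}
We have $\sigma_n=2n^{2-2H-d}$ for $n\in\Lambda$, and $\sigma_n=0$ otherwise.
The sums of $\sigma_n^3/n^4$ and of $4^{-2j}\sigma_n^2$ over
$4^j\le n<4^{j+1}$ are comparable to $4^{j(2-6H-2d)}$ and $4^{j(2-4H-d)}$
respectively.
\end{proof}

For $d=1$ the $\sigma_n$ have the same order as for fractional Brownian
motion, and we recover its known ranges $H>0$ and $H>1/4$.

For $d<1$, inequality \eqref{eq:HY} forces $1/p\le2H/(1-d)$, while
$1/\rho\le2H$. Hence bounded variation of $r$ near the origin and Liu's
hypothesis both require $H>(1-d)/(3-d)$.

Take in particular the spectral pair of Jorgensen and Pedersen \cite{JP}:
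$\varrho$ is the self-similar measure of the maps $x/4$ and $(x+2)/4$, and
$\Lambda=\{1,4,5,16,17,\ldots\}$ is its spectrum with $0$ removed. Then
$\sigma$ is singular continuous and $d=1/2$. The It\^o formula holds in $\W$
exactly when $H>1/6$, and the Riemann sums converge in $\W$ exactly when
$H>3/8$. For $1/6<H\le1/5$ neither of the earlier hypotheses is satisfied.

\bigskip
\noindent{\bf Example (Two derivatives do not suffice).}
When $r$ is of bounded variation, \eqref{eq:ito} holds for $C^2$ functions
subject to a growth condition \cite{Be}. Under \eqref{eq:cubic} alone, some
additional smoothness is unavoidable.

\begin{Tm}\label{tm:C2}
There exist a measure $\sigma$ satisfying \eqref{eq:cubic} and a function
$f\in C^2(\R)$ with $f''$ bounded, such that
$\int_0^{2\pi}f'(X(s))\wk W(s)\,ds\notin\W$.
\end{Tm}

\begin{proof}
For $j\ge1$ let $\Lambda_j=\{n\in\Z:\ 5^jM_j\le|n|<(5^j+1)M_j\}$. Let $\mu$
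spread the mass $4^{-j}$ uniformly over $\Lambda_j$, and put
$d\sigma=u^2d\mu$. Here the $M_j$ are positive multiples of $4$, chosen
inductively so large that the $\Lambda_j$ are disjoint and
\begin{equation}\label{eq:Mj}
M_j\ge8\cdot4^j\int_{\Lambda_1\cup\cdots\cup\Lambda_{j-1}}|u|\,d\mu(u).
\end{equation}
Then $\sum_nn^2\mu(\{n\})^3\le\sum_j(25/64)^j$, and \eqref{eq:cubic} holds.

Take $[a,b]=[0,2\pi]$ and $f''(x)=e^{i\xi x}$. Here $r_1=0$, and \eqref{eq:T}
and Lemma \ref{la:exp} give
\[
\|T(f)\|_\W^2=16\pi^2\sum_nn^2\mu(\{n\})^2\,\Pi_\xi(\{n\})
\ge c\,(5/4)^{2j}\,\Pi_\xi(\Lambda_j).
\]
The measure $\Pi_\xi$ is the law of the sum of the points of a Poisson process
with intensity $\xi^2\mu$. Let $\xi=2^j$. With probability $e^{-4/3}/2$, the
process has no point in $\bigcup_{i>j}\Lambda_i$ and exactly one point $n$ in
$\Lambda_j$, and this point satisfies $M_j/4\le|n|-5^jM_j<3M_j/4$.
Independently of this, the sum of the points in $\bigcup_{i<j}\Lambda_i$ has
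modulus at most $M_j/4$ with probability at least $1/2$, by \eqref{eq:Mj} and
Markov's inequality. Thus $\Pi_\xi(\Lambda_j)\ge e^{-4/3}/4$, and
$\|T(f)\|_\W$ is an unbounded function of $\xi$.

Normalize by $f(0)=f'(0)=0$. By \eqref{eq:weak} and \eqref{eq:vage}, the
linear map $f''\mapsto T(f)$ is continuous from the Banach space of bounded
continuous functions into $\mathcal H_6'$. If its range were contained in
$\W$, it would be bounded into $\W$ by the closed graph theorem. We have just
seen that it is not. So $T(f)\notin\W$ for some $f$, and then $I(f)\notin\W$
by \eqref{eq:weak}.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\noindent{\bf 1.} Conditions \eqref{eq:cubic} and \eqref{eq:quad} involve only
the numbers $\sigma_n$. The distinction between singular and absolutely
continuous measures, which governs the closability of $Q_\sigma$ in \cite{AJ},
plays no part in them. The first example shows that the order of $r$ at the
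origin does not decide them either.

\medskip
\noindent{\bf 2.} Assertion (iv) of Theorem \ref{tm:ito} depends only on the
law of $X$. By \eqref{eq:w1}, so does the mean-square convergence of the sums
$R_\Delta(f)$. Neither criterion is therefore an effect of our choice of
$Q_\sigma$.

\medskip
\noindent{\bf 3.} The conditions on $\sigma$ are optimal, but we do not claim
this for the classes $\mathcal E^4$ and $\mathcal F$. Theorem \ref{tm:C2}
excludes $C^2$ in Theorem \ref{tm:ito}, and we have not determined the least
admissible smoothness. Our proofs use the stationarity of the increments,
which is not assumed in \cite{Be,Liu,NT}.

\end{document}
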